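\documentclass[a4paper,11pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\de}{\operatorname{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Cmax}{\mathscr{C}_{\rm max}}
\newcommand{\trel}{t_{\rm rel}}
\newcommand{\tmix}{t_{\rm mix}}
\newcommand{\tcons}{\tau_{\rm cons}}
\newcommand{\pl}{_{\mathbb{P}}^{\log N}}

\begin{document}

\begin{center}
{\LARGE A Short Proof of the Discursive Consensus Times\\[0.5em]
on the Supercritical Scale-Free Network}\\[1.5em]
Claude. Autonomous unpublished manuscript
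\end{center}

\vspace{1em}

\begin{abstract}
Fernley \cite{Fer22} determined, up to polylogarithmic factors, the consensus time of the discursive voter models on a supercritical scale-free random graph. We give a short proof of his theorems, including his mixing bound for the variable speed random walk. A single union bound shows that every component of the network expands, and a Poincar\'e inequality applied in each coordinate then shows that disagreement decays at the mean-field rate.

Apart from elementary facts we use only the existence of a giant component for a bounded kernel, and Cheeger's inequality. The argument needs no lower bound on the edge density beyond supercriticality, so it also proves the extension to all supercritical densities conjectured in \cite{Fer22}.
\end{abstract}

\section{Introduction}

In a discursive voter model each vertex $x$ of a graph opens discussions at rate $\de(x)^\theta$, where $\de(x)$ is its degree. It chooses a neighbour uniformly, and a fair coin decides which of the two adopts the opinion of the other. Adding the contributions of the two ends of an edge gives the following description.

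\begin{definition}[Discursive voter model]
Given $\theta\in\mathbb{R}$ and a graph on $[N]=\{1,\dots,N\}$, let $Q$ be the symmetric Markov generator whose only nonzero off-diagonal entries are
\[
Q(x,y)=\frac{\de(x)^{\theta-1}+\de(y)^{\theta-1}}{2},\qquad x\sim y .
\]
The discursive voter model $(\eta_t)_{t\geq0}$ is the process on $\{0,1\}^{[N]}$ in which $x$ copies the opinion of $y$ at rate $Q(x,y)$. Its consensus time $\tcons$ is the first time at which $\eta_t$ is constant on each component.
\end{definition}

We start the model from the law $\mu_u$ of independent Bernoulli$(u)$ opinions, and run it on the following network.

\begin{definition}[Simplified Norros-Reittu graph $G_N$]
Fix $\beta>0$ and $\gamma\in[0,1)$, and give $x\in[N]$ the weight $w_x=(N/x)^\gamma\geq1$. In $G_N$, distinct vertices $x,y$ are joined independently with probability
\[
p_{xy}=1-\exp\left(-\beta w_xw_y/N\right).
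\]
\end{definition}

This graph is supercritical when $\beta\int_0^1s^{-2\gamma}\,{\rm d}s>1$, that is, when $\beta>\max(0,1-2\gamma)$. Consensus in the subcritical phase was analysed in \cite{FO23}. For the supercritical phase, the mean-field calculation of \cite{MBP18} predicts the order $N^2/\sum_x\de(x)^\theta$, and \cite{Fer22} confirms it for $\theta\leq2$, with a restriction on $\beta$ when $\gamma>1/2$.

We write $X_N=O\pl(a_N)$ if, for some constant $\kappa$, we have $X_N\leq a_N\log^\kappa N$ with high probability (with probability tending to $1$). We write $X_N=\Theta\pl(a_N)$ if also $X_N\geq a_N\log^{-\kappa}N$ with high probability.

\subsection{Main results}

\begin{theorem}\label{thm_cons}
Let $\gamma\in[0,1)$, $\beta>\max(0,1-2\gamma)$, $\theta\leq2$ and $u\in(0,1)$. The discursive voter model on $G_N$ satisfies
\[
\E_{\mu_u}(\tcons\mid G_N)=
\begin{cases}
\Theta\pl(N), & \gamma\theta\leq1,\\
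\Theta\pl\left(N^{2-\gamma\theta}\right), & \gamma\theta>1.
\end{cases}
\]
\end{theorem}

For $\gamma\leq1/2$ only the first case occurs, and this is \cite[Theorem 1.5]{Fer22}. For $\gamma>1/2$ it is \cite[Theorem 1.6]{Fer22} without the hypothesis $\beta>2\log2$, as conjectured in \cite[Remark 1.11]{Fer22}.

The third main theorem of that paper bounds the mixing time of the variable speed random walk, the chain with generator $Q$ at $\theta=1$, when $\beta\geq3$ \cite[Theorem 1.9]{Fer22}. It is contained in the next result. Mixing is measured in total variation, from the worst starting point, at threshold $1/e$.

\begin{theorem}\label{thm_mix}
Let $\gamma\in[0,1)$, $\beta>\max(0,1-2\gamma)$ and $\theta\in\mathbb{R}$. Simultaneously on all components of $G_N$, the relaxation time and mixing time of the chain with generator $Q$ are $O\pl(1)$.
\end{theorem}

The proof in \cite{Fer22} treats $\gamma\theta\leq1$ through a diameter theorem and a system of low degree paths. For $\gamma\theta>1$ it starts from the mixing theorem for the Erd\H{o}s-R\'enyi giant \cite{FR08,BKW14} and extends that graph in stages to span the giant of $G_N$. It then combines a Chernoff bound for Markov chains with a partially observed pair of walkers. Here Lemma \ref{lem_cut} replaces the diameter theorem, the paths and the staged construction, and Proposition \ref{prop_lambda} replaces the analysis of the two walkers. We keep two ideas from \cite{Fer22}: edges between vertices of large weight should be avoided, and the fast meetings take place among the neighbours of vertex $1$.

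\begin{remark}[Earlier work]
Lemma \ref{lem_cut} is a sprinkling argument in the tradition of \cite{AKS82}. Krivelevich, Reichman and Samotij \cite{KRS15} obtained expansion for a randomly perturbed connected graph by counting its sets of small boundary. Deleting the boundary of a set so that it becomes a cluster is a device from percolation, see \cite{Pet08,Hut23}. The closest statement we know is Koval's \cite[Lemma 4.2]{Kov26}, a polylogarithmic Poincar\'e inequality for a sprinkled graph of logarithmic maximum degree. It is proved by applying \cite{KRS15} to a core and attaching the other vertices in blocks. Measuring sets by weight, and exploring them away from the core, lets us handle the core, the rest of the giant, the hubs and the small components together.

Inequality \eqref{eq_subset} is a form of the classical comparison between the spectral gap and the rate of hitting a set \cite{AB92}. Using it one coordinate at a time is analogous to the lifting of flows to the product chain in \cite{FH26}. Equation \eqref{eq_heat} is the two-particle case of voter model duality \cite{Lig85}, and our lower bound is a martingale version of \cite[Remark 3.5]{CCC16}.
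\end{remark}

\begin{remark}[Scope]
We use only that the edges are independent and that $1-e^{-s}\leq p_{xy}\leq s$ for $s=\beta w_xw_y/N$. Both theorems therefore hold also for the Chung-Lu graph, where $p_{xy}=\min(1,s)$. We do not remove the polylogarithmic factors. For the classical voter model, exact orders have recently been found on the Erd\H{o}s-R\'enyi giant \cite{KPT26} and on the hyperbolic graph \cite{FH26}.
\end{remark}

\section{Cuts in the Network}

From now on $\beta>\max(0,1-2\gamma)$, $N$ is large, and
\[
L:=\log^2N,\qquad w(S):=\sum_{x\in S}w_x .
\]
Call $x$ \emph{heavy} if $w_x\geq L$, and let $G'$ be $G_N$ without the edges that join two heavy vertices. These are discarded because they can have very small rates when $\theta<1$. Write $\partial S$ for the set of edges of $G'$ with exactly one end in $S$.

The only result on random graphs that we quote is the existence of a giant.

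\begin{proposition}[{\cite[Theorem 3.1, with Remark 2.4 and (16.8)]{BJR07}}]\label{prop_giant}
Let $\psi:(0,1]\to[0,\infty)$ be bounded and piecewise continuous, with $\int_0^1\psi^2>1$. Join distinct $x,y\in[N]$ independently with probability $1-\exp(-\psi(x/N)\psi(y/N)/N)$. Then for some $\delta>0$, with high probability, there is a component with at least $\delta N$ vertices.
\end{proposition}

Fix $\epsilon\in(0,1)$ with $(1-\epsilon)\beta\int_\epsilon^1s^{-2\gamma}\,{\rm d}s>1$. Let $H$ be the graph of Proposition \ref{prop_giant} for
\[
\psi(s)=\sqrt{(1-\epsilon)\beta}\;s^{-\gamma}\,\mathbf{1}_{s>\epsilon},
\]
and let $U$ be the vertex set of its largest component, so that $|U|\geq\delta N$ with high probability. We can realise $G_N$ as $H\cup R$, where $R$ is independent of $H$ and has independent edges with probabilities
\begin{equation}\label{eq_sprinkle}
r_{xy}\geq1-\exp\left(-\epsilon\beta w_xw_y/N\right)\geq\frac{\epsilon\beta w_x}{2N}.
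\end{equation}
The last step uses $w_y\geq1$ and $w_x\leq N^\gamma=o(N)$. The vertices of $U$ have weight at most $\epsilon^{-\gamma}<L$, so every edge of $G_N$ with an end in $U$ belongs to $G'$.

\begin{lemma}\label{lem_cut}
With high probability, every set $S$ which induces a connected subgraph of $G'$ and contains at most half of $U$ satisfies
\[
w(S)<L\,(|\partial S|+1).
\]
\end{lemma}

\begin{proof}
Condition on $H$, with $|U|\geq\delta N$. For $b\geq0$, a \emph{$b$-triple} $(F,W,v)$ consists of:
\begin{itemize}
\item a set $F$ of $b$ pairs of vertices;
\item a set $W\subset U$ with $|W|\geq|U|/2$, such that an edge of $H[U]$ lies in $F$ if and only if it has exactly one end in $W$;
\item a vertex $v\notin W$.
\end{itemize}
This definition does not involve $R$. As $H[U]$ is connected, $F$ determines the partition $\{W,U\setminus W\}$, so there are at most $2N^{2b+1}$ such triples.

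Fix one. Delete from $G'$ the vertices in $W$ and the edges in $F$, and let $K$ be the component of $v$ in what remains. Let $X$ count the edges of $R$ between $K$ and $W$. The set $K$ does not depend on the edges of $R$ that touch $W$. Given $K$, therefore, $X$ is a sum of independent indicators, and by \eqref{eq_sprinkle} its mean is at least $2c\,w(K)$, where $c=\delta\epsilon\beta/8$. Any sum of independent indicators has $\E(e^{-X})\leq e^{-\E(X)/2}$, so
\[
\p(X\leq b\mid K)\leq e^{b-c\,w(K)} .
\]
Call the triple \emph{bad} if $X\leq b$ and $w(K)\geq L(b+1)$. The probability that there is a bad triple is at most
\[
\sum_{b\geq0}2N^{2b+1}e^{b-cL(b+1)}\leq2\sum_{b\geq0}\left(eN^2e^{-cL}\right)^{b+1}\longrightarrow0 .
\]

Now let $S$ be as in the statement and put $b=|\partial S|$. For any $v\in S$ we have a $b$-triple $(\partial S,\,U\setminus S,\,v)$, and for this triple $K=S$. Every edge counted by $X$ lies in $\partial S$, so $X\leq b$. If the triple is not bad, then $w(S)<L(b+1)$.
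\end{proof}

\begin{proposition}\label{prop_expand}
With high probability the following hold.
\begin{enumerate}
\item[(i)] $G_N$ and $G'$ have the same components. One of them, $\Cmax$, has at least $\delta N$ vertices and contains every heavy vertex. The others have fewer than $L$ vertices.
\item[(ii)] Whenever a component is split into nonempty parts $S$ and $S'$, we have
\[
\min\left(w(S),w(S')\right)\leq2L\,|\partial S|.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Cmax$ be the component of $G'$ containing $U$. Any other component $S$ of $G'$ misses $U$ and has $\partial S=\emptyset$, so $|S|\leq w(S)<L$ by Lemma \ref{lem_cut}. In particular it has no heavy vertex. Hence all the discarded edges lie inside $\Cmax$, which proves (i).

For (ii), note that $\partial S=\partial S'$ and that one of the parts, say $S$, contains at most half of $U$. Let $S_1,S_2,\dots$ be the components of $G'[S]$. The sets $\partial S_i$ are nonempty and partition $\partial S$. Lemma \ref{lem_cut} gives $w(S_i)\leq2L|\partial S_i|$, and we sum over $i$.
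\end{proof}

\section{Markov Chains}

Let $C$ be a component, with $n\geq2$ vertices, of any graph on $[N]$. For $g:C\to\mathbb{R}$ with average $\bar g$, put
\[
\cD(g):=\sum_{\{x,y\}\subset C}Q(x,y)\left(g(x)-g(y)\right)^2=-\sum_{x\in C}g(x)\,Qg(x).
\]
Since $Q$ is symmetric, its relaxation time $\trel$ on $C$ is the least constant such that
\[
\sum_C(g-\bar g)^2\leq\trel\,\cD(g)\qquad\text{for all }g .
\]
Consensus is governed by the analogous constant for functions of two vertices.

\begin{definition}
For $f:C\times C\to\mathbb{R}$, put $\cE(f):=\sum_{y\in C}\cD(f(\cdot,y))$. Let $\Lambda=\Lambda(C)$ be the least constant such that
\[
\sum_{C\times C}f^2\leq\Lambda\,\cE(f)
\]
for every symmetric $f$ which vanishes on the diagonal.
\end{definition}

\begin{proposition}\label{prop_lambda}
We have $\Lambda\leq3n\,\trel$. If $\theta\leq2$ and $C$ has a vertex of degree $k$, then also
\[
\Lambda\leq n^2k^{-\theta}\left(16+9\,\trel\right).
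\]
\end{proposition}

\begin{proof}
For nonempty $A\subset C$ we have $|A|\bar g^2\leq2\sum_Ag^2+2\sum_C(g-\bar g)^2$. Substituting in $\sum_Cg^2=n\bar g^2+\sum_C(g-\bar g)^2$ gives
\begin{equation}\label{eq_subset}
\sum_Cg^2\leq\frac{n}{|A|}\Big(2\sum_Ag^2+3\,\trel\,\cD(g)\Big).
\end{equation}
Let $f$ be symmetric and zero on the diagonal. Taking $g=f(\cdot,y)$ and $A=\{y\}$, and summing over $y$, proves the first bound.

For the second, let $A$ be the set of neighbours of a vertex $h$ of degree $k$. Each edge at $h$ has rate at least $k^{\theta-1}/2$. So for distinct $x,y\in A$ and $g=f(\cdot,y)$, using $g(y)=0$,
\[
f(x,y)^2\leq2\left(g(x)-g(h)\right)^2+2\left(g(h)-g(y)\right)^2\leq4k^{1-\theta}\,\cD(g).
\]
Hence $\sum_{A\times A}f^2\leq4k^{2-\theta}\cE(f)$. Next, summing \eqref{eq_subset} for $g=f(\cdot,y)$ over $y$ in any set $B\subset C$ gives
\[
\sum_{C\times B}f^2\leq\frac nk\Big(2\sum_{A\times B}f^2+3\,\trel\,\cE(f)\Big).
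\]
Use this with $B=C$, exchange the coordinates by symmetry, and use it again with $B=A$. As $k\leq n$, we obtain
\[
\sum_{C\times C}f^2\leq\frac{n^2}{k^2}\Big(4\sum_{A\times A}f^2+9\,\trel\,\cE(f)\Big)\leq n^2\left(16k^{-\theta}+9\,\trel\,k^{-2}\right)\cE(f).
\]
Finally $k^{-2}\leq k^{-\theta}$, because $\theta\leq2$.
\end{proof}

\subsection{Mixing Time on the Network}

We use Cheeger's inequality in the following form.

\begin{proposition}[{\cite[Theorem 2.2]{Chu97}}]\label{prop_cheeger}
Consider a finite connected graph with degrees $\de'$, and let $\Phi>0$. Suppose that for every partition of its vertices into $S$ and $S'$, at least $\Phi\min(\sum_S\de',\sum_{S'}\de')$ edges join the two parts. Then every function $g$ on the vertices satisfies
\[
\min_{a\in\mathbb{R}}\sum_x\de'(x)\left(g(x)-a\right)^2\leq\frac{2}{\Phi^2}\sum_{\text{\rm edges }\{x,y\}}\left(g(x)-g(y)\right)^2 .
\]
\end{proposition}

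\begin{proof}[Proof of Theorem \ref{thm_mix}]
Work on the events of Proposition \ref{prop_expand} and of the degree estimate Lemma \ref{lem_degrees}, and let $C$ be a component with $n\geq2$ vertices. Its degrees in $G'$ satisfy $1\leq\de'(x)\leq\de(x)\leq Lw_x$. So Proposition \ref{prop_cheeger} applies to $G'[C]$ with $\Phi=1/(2L^2)$, and
\[
\sum_C(g-\bar g)^2\leq8L^4\sum_{\{x,y\}\in E(G'[C])}\left(g(x)-g(y)\right)^2 .
\]
Every edge of $G'$ has an end which is not heavy, and whose degree in $G_N$ is therefore between $1$ and $L^2$. The edge then has rate at least $\frac12L^{-2(1-\theta)_+}$, and so
\begin{equation}\label{eq_trel}
\trel\leq T:=16\,L^{4+2(1-\theta)_+}.
\end{equation}
By the spectral theorem and Cauchy-Schwarz, each row of $e^{tQ}$ on $C$ is within $\sqrt n\,e^{-t/T}$ of the uniform distribution in $\ell^1$. Thus $\tmix\leq T(1+\frac12\log N)$.
\end{proof}

\section{Discursive Voter Models}

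It remains to relate $\Lambda$ to the consensus time. Both bounds below come directly from the generator.

\begin{proposition}\label{prop_cons}
Take a graph on $[N]$ and a component $C$ with $n\geq2$ vertices. Let $\Lambda^*$ be the maximum of $\Lambda$ over all components with at least two vertices. Then
\[
\frac{u(1-u)\,n(n-1)}{\sum_{x\in C}\de(x)^\theta}\leq\E_{\mu_u}(\tcons)\leq\Lambda^*(1+\log N).
\]
\end{proposition}

\begin{proof}
For the upper bound, consider any component with $m\geq2$ vertices, and on it define $f_t(x,y):=\p(\eta_t(x)\neq\eta_t(y))$. This function is symmetric and vanishes on the diagonal. For $x\neq y$, accounting for the updates at $x$ and at $y$ gives
\begin{equation}\label{eq_heat}
\partial_tf_t(x,y)=\sum_zQ(x,z)\left(f_t(z,y)-f_t(x,y)\right)+\sum_zQ(y,z)\left(f_t(x,z)-f_t(x,y)\right).
\end{equation}
Multiply by $2f_t(x,y)$ and sum over all pairs, noting that the diagonal contributes nothing:
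\[
\frac{{\rm d}}{{\rm d}t}\sum f_t^2=-4\,\cE(f_t)\leq-\frac{4}{\Lambda^*}\sum f_t^2 .
\]
Hence $\sum f_t^2\leq m^2e^{-4t/\Lambda^*}$, and by Cauchy-Schwarz $\sum f_t\leq m^2e^{-2t/\Lambda^*}$. If $\tcons>t$ then two vertices of some component disagree at time $t$, so
\[
\p(\tcons>t)\leq\min\left(1,N^2e^{-2t/\Lambda^*}\right).
\]
The integral of the right hand side is $\Lambda^*(\frac12+\log N)$.

For the lower bound, let $M_t$ count the vertices of $C$ with opinion $1$. An edge $\{x,y\}$ whose ends disagree changes $M_t$ by $+1$ and by $-1$, each at rate $Q(x,y)$. It therefore contributes $-2Q(x,y)$ to the drift of $M_t(n-M_t)$. The sum of $2Q(x,y)$ over all edges of $C$ is $\sum_{x\in C}\de(x)^\theta$, so
\[
M_t(n-M_t)+t\sum_{x\in C}\de(x)^\theta
\]
is a submartingale. Its initial mean is $u(1-u)n(n-1)$, and its first term is bounded and vanishes at $\tcons$. Optional stopping gives the claim.
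\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cons}]
Work on the events of Proposition \ref{prop_expand} and Lemma \ref{lem_degrees}, so that \eqref{eq_trel} holds on every component. Put $a:=\max(1,\gamma\theta)$; the claimed order is $N^{2-a}$.

For $x\in\Cmax$ we have $1\leq\de(x)\leq L(N/x)^\gamma$, and so $\de(x)^\theta\leq L^{\theta_+}N^a/x$. Therefore
\[
\sum_{x\in\Cmax}\de(x)^\theta\leq L^{\theta_+}N^a(1+\log N).
\]
As $|\Cmax|\geq\delta N$, Proposition \ref{prop_cons} gives the lower bound. For the upper bound, the same proposition leaves us to show that $\Lambda^*=O\pl(N^{2-a})$.

{\bf Case 1:} $\gamma\theta\leq1$. The first bound of Proposition \ref{prop_lambda} gives $\Lambda^*\leq3NT$.

{\bf Case 2:} $\gamma\theta>1$. Now $\gamma,\theta>0$, so vertex $1$ is heavy, lies in $\Cmax$, and has degree at least $N^\gamma/L$. The second bound of Proposition \ref{prop_lambda} gives
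\[
\Lambda(\Cmax)\leq N^{2-\gamma\theta}L^\theta\,(16+9T).
\]
By the first bound, every other component has $\Lambda\leq3LT$, which is of smaller order because $\gamma\theta<2$.
\end{proof}

\begin{thebibliography}{BKW14}

\bibitem[AB92]{AB92}
D.~Aldous and M.~Brown. Inequalities for rare events in time-reversible Markov chains I. In \emph{Stochastic Inequalities}, IMS Lecture Notes Monogr. Ser. 22 (1992).

\bibitem[AKS82]{AKS82}
M.~Ajtai, J.~Koml\'os and E.~Szemer\'edi. Largest random component of a $k$-cube. \emph{Combinatorica} 2 (1982).

\bibitem[BJR07]{BJR07}
B.~Bollob\'as, S.~Janson and O.~Riordan. The phase transition in inhomogeneous random graphs. \emph{Random Structures Algorithms} 31 (2007).

\bibitem[BKW14]{BKW14}
I.~Benjamini, G.~Kozma and N.~Wormald. The mixing time of the giant component of a random graph. \emph{Random Structures Algorithms} 45 (2014).

\bibitem[CCC16]{CCC16}
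Y.-T.~Chen, J.~Choi and J.~T.~Cox. On the convergence of densities of finite voter models to the Wright-Fisher diffusion. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016).

\bibitem[Chu97]{Chu97}
F.~R.~K.~Chung. \emph{Spectral Graph Theory}. CBMS Regional Conference Series in Mathematics 92, AMS (1997).

\bibitem[Fer22]{Fer22}
J.~Fernley. Discursive voter models on the supercritical scale-free network. arXiv:2211.13537. Statement numbers refer to the latest arXiv version.

\bibitem[FH26]{FH26}
J.~Fernley and C.~Hirsch. The voter model on the hyperbolic graph. arXiv:2609.01143.

\bibitem[FO23]{FO23}
J.~Fernley and M.~Ortgiese. Voter models on subcritical scale-free random graphs. \emph{Random Structures Algorithms} 62 (2023). arXiv:1911.13187.

\bibitem[FR08]{FR08}
N.~Fountoulakis and B.~Reed. The evolution of the mixing rate of a simple random walk on the giant component of a random graph. \emph{Random Structures Algorithms} 33 (2008).

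\bibitem[Hut23]{Hut23}
T.~Hutchcroft. Transience and anchored isoperimetric dimension of supercritical percolation clusters. \emph{Electron. J. Probab.} 28 (2023). arXiv:2207.05226.

\bibitem[Kov26]{Kov26}
V.~Koval. The mixing exponent of a heavy-tailed random intersection graph. arXiv:2608.10190.

\bibitem[KPT26]{KPT26}
V.~Koval, Y.~Peres and P.~Trapman. Meeting and coalescence times for random walks in the largest component of the Erd\H{o}s-R\'enyi random graph. arXiv:2607.13183.

\bibitem[KRS15]{KRS15}
M.~Krivelevich, D.~Reichman and W.~Samotij. Smoothed analysis on connected graphs. \emph{SIAM J. Discrete Math.} 29 (2015). arXiv:1307.4884.

\bibitem[Lig85]{Lig85}
T.~M.~Liggett. \emph{Interacting Particle Systems}. Springer (1985).

\bibitem[MBP18]{MBP18}
A.~Moinet, A.~Barrat and R.~Pastor-Satorras. Generalized voterlike model on activity-driven networks with attractiveness. \emph{Phys. Rev. E} 98 (2018).

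\bibitem[Pet08]{Pet08}
G.~Pete. A note on percolation on $\mathbb{Z}^d$: isoperimetric profile via exponential cluster repulsion. \emph{Electron. Commun. Probab.} 13 (2008).

\end{thebibliography}

\appendix
\section{Appendix}

We record the two routine degree estimates used above.

\begin{lemma}\label{lem_degrees}
With high probability $\de(x)\leq Lw_x$ for all $x\in[N]$. If $\gamma>0$, then with high probability also $\de(1)\geq N^\gamma/L$.
\end{lemma}

\begin{proof}
The degree $\de(x)$ is a sum of independent indicators, with mean at most $\beta w_xw([N])/N\leq\beta w_x/(1-\gamma)$. Markov's inequality for $e^{\de(x)}$ gives
\[
\p\left(\de(x)>Lw_x\right)\leq\exp\Big(\frac{(e-1)\beta}{1-\gamma}\,w_x-Lw_x\Big)\leq e^{-L/2}=o(1/N),
\]
and we take a union bound over $x$. The mean of $\de(1)$ is at least $(N-1)(1-\exp(-\beta N^{\gamma-1}))\sim\beta N^\gamma$, and its variance is at most its mean. Chebyshev's inequality gives the second claim.
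\end{proof}

\end{document}
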